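\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.3in]{geometry}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conv}[equation]{Conventions}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{exam}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\ad}{\mathsf{ad}}
\newcommand{\chara}{\mathsf{char}}
\newcommand{\degg}{\mathsf{deg}\,}

\begin{document}

\title{Endomorphisms of a Parametric Family of Subalgebras \\ of the Weyl Algebra and Belyi's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-.5truein}

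\begin{abstract}
Let $\A_h$ be the algebra with generators $x,y$ and relation $yx-xy=h$, where $h\in\FF[x]$ is nonconstant. Benkart, Lopes, and Ondrus described the automorphisms of $\A_h$ and asked whether all injective endomorphisms are automorphisms. We answer this question for every such $h$ over an algebraically closed field of characteristic $0$. Call $h$ arithmetic if some affine change of variable turns all its roots into algebraic numbers. Then every injective endomorphism of $\A_h$ is an automorphism if and only if $h$ is not arithmetic. Over any field of characteristic $0$, we list all homomorphisms $\A_g\to\A_h$ when $h$ is not arithmetic, and we show that $h$ is arithmetic exactly when $\A_h$ contains a copy of the Jordan plane. We also determine when $\A_g$ embeds in $\A_h$ over an algebraically closed field of any characteristic.
\end{abstract}

\section{Introduction}

For a field $\FF$ and a polynomial $h\in\FF[x]$, let $\A_h$ be the unital associative $\FF$-algebra generated by two elements $x,y$ with $[y,x]=h$. This family contains the Weyl algebra $\A_1$, the enveloping algebra $\A_x$ of the non-abelian Lie algebra of dimension two, and the Jordan plane $\A_{x^2}$. For $h\neq0$, it can be realized as the ring of differential operators generated by $x$ and $h\frac{d}{dx}$.

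Building on work of Alev and Dumas \cite{AD}, Benkart, Lopes, and Ondrus \cite[Thms.~8.2, 8.7, 8.13]{BLO} determined the automorphisms of $\A_h$ for $\degg h\geq1$. Each of them is affine on $x$ and sends $y$ to a scalar multiple of $y$ plus a polynomial in $x$. Bavula \cite{Bav1,Bav2} later refined the description of the resulting groups, and recent work treats isotropy groups and locally nilpotent derivations \cite{BDM,BLM}. Much less is known about maps that are not assumed to be invertible. An algebra has the \emph{Dixmier property} if all its injective endomorphisms are automorphisms. The question of which $\A_h$ have this property is raised in \cite[Sec.~8.6]{BLO}, where it is shown that the property fails for $h=x^n$, and for every nonconstant $h$ in prime characteristic. We know of no earlier example of a nonconstant $h$ for which it holds.

The name comes from Dixmier's problem for $\A_1$ in characteristic $0$ \cite{Dix}, for which Zheglov \cite{Zh} has announced a positive solution. For the Weyl algebras of rank at least three the property is now known to fail (see the account in \cite{KF}). It has been established for simple quantum generalized Weyl algebras by Kitchin and Launois \cite{KL}, for certain Poisson algebras in \cite{HNT,Naz}, and for the Lie algebra of vector fields on any smooth affine curve other than the punctured line by Buzaglo and Ingalls \cite{BI}. None of these results is used here.

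Suppose $\chara(\FF)=0$ and $\degg h\ge1$. We call $h$ \emph{arithmetic} if an affine transformation of $\Fb$ carries all its roots into $\Qb$. Our main results, Theorems \ref{T:rigid} and \ref{T:main}, show that the description in \cite{BLO} remains valid for all injective endomorphisms when $h$ is not arithmetic, and that this condition is sharp. For algebraically closed $\FF$ they give
\[
\A_h \text{ has the Dixmier property}\quad\Longleftrightarrow\quad h\text{ is not arithmetic}.
\]
For example, the complex algebra $\A_{x(x-1)(x-t)}$ has the Dixmier property if and only if $t$ is transcendental. Both directions rest on rational functions with at most three critical values, the subject of Belyi's theorem \cite{Bel1,Bel2}. Polynomials of this kind were used by DeMarco, Koch, and McMullen \cite{DKM} to realize finite sets of algebraic numbers as postcritical sets, and by Dubouloz and Palka \cite{DP} to construct non-proper \'etale endomorphisms of affine surfaces.

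The paper establishes the following:
\begin{itemize}
\item the form of the embeddings $\A_g\to\A_h$ that preserve $\FF[x]$ \quad (Section 2)
\item three criteria for a polynomial to be arithmetic \quad (Section 3)
\item a restriction on the leading coefficient of the image of $x$ \quad (Section 4)
\item a construction of embeddings that do not preserve $\FF[x]$ \quad (Section 5)
\item the classification of homomorphisms into $\A_h$ for non-arithmetic $h$, and the criterion for the Dixmier property \quad (Section 6)
\item a criterion for $\A_g$ to embed in $\A_h$ in any characteristic \quad (Section 7).
\end{itemize}
The Weyl algebra itself lies outside the scope of our theorems. Remark \ref{R:open} records what else is left open.

\section{Homomorphisms $\A_g\to\A_h$}

\subsection{Generalities}

\begin{conv}\label{conv} \qquad
\begin{itemize}
\item Except in Section 7, $\FF$ has characteristic $0$, and $\Qb$ is the algebraic closure of $\QQ$ in $\Fb$.
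\item The polynomials $g,h\in\FF[x]$ are nonzero, and $\degg h\geq1$. The set of roots of $h$ in $\Fb$ is denoted $\Lambda_h$.
\item The Weyl algebra $\A_1$ has generators $x,y$, with $y$ acting on $\FF[x]$ as $\frac{d}{dx}$.
\item The algebra $\A_h\subseteq\A_1$ has generators $x$ and $\hat y=hy$, and $\A_g$ has generators $x$ and $\tilde y$.
\item Homomorphisms are unital and $\FF$-linear.
\end{itemize}
\end{conv}

The generator used in \cite{BLO} is $yh=hy+h'$, which gives the same subalgebra. If $P=\sum_{i=0}^m s_iy^i$ with $s_m\neq0$, we call $m$ the \emph{order} of $P$ and $s_m$ its \emph{leading coefficient}. We need the following facts from \cite[Lemmas 3.4, 6.1, 7.1 and Thm.~8.2]{BLO}, which hold in every characteristic.

\begin{thm}\label{T:BLO} \qquad
\begin{enumerate}
\item[{\rm(1)}] $\A_h=\bigoplus_{i\geq0}\FF[x]\hat y^i=\bigoplus_{i\geq0}\FF[x]h^iy^i$.
\item[{\rm(2)}] $[\A_h,\A_h]\subseteq h\A_h$, and $\pi\A_h=\A_h\pi$ for every factor $\pi$ of $h$.
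\item[{\rm(3)}] Every automorphism of $\A_h$ has the form
\[
x\mapsto\alpha x+\beta,\qquad \hat y\mapsto\alpha^{\degg h-1}\hat y+r,
\]
where $\alpha\in\FF^*$, $\beta\in\FF$, $r\in\FF[x]$, and $h(\alpha x+\beta)=\alpha^{\degg h}h(x)$.
\end{enumerate}
\end{thm}

A homomorphism $\phi:\A_g\to\A_h$ is the same as a pair of elements $P=\phi(x)$ and $Q=\phi(\tilde y)$ of $\A_h$ such that
\begin{equation}\label{eq:pair}
[Q,P]=g(P).
\end{equation}
If $P\in\FF$, this says that $P$ is a root of $g$ and places no condition on $Q$. All the other homomorphisms are embeddings.

\begin{lemma}\label{L:inj}
A homomorphism $\phi:\A_g\to\A_h$ is injective if and only if $\phi(x)\notin\FF$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Assume $P=\phi(x)\notin\FF$. Then $r(P)\neq0$ for every nonzero $r\in\FF[x]$, as one sees from the order if $P\notin\FF[x]$ and from the degree otherwise. Suppose $\ker\phi\neq0$, and choose $u=\sum_{i=0}^nr_i\tilde y^i\in\ker\phi$ with $r_n\neq0$ and $n$ minimal. Then $n\geq1$, and
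\[
[u,x]=nr_ng\,\tilde y^{n-1}+\text{lower terms}
\]
is a nonzero element of $\ker\phi$. This contradicts the choice of $n$.
\end{proof}

\subsection{Triangular Embeddings}

We say that an embedding $\phi:\A_g\to\A_h$ is \emph{triangular} if $\phi(x)\in\FF[x]$. By Theorem \ref{T:BLO}\,(3), all automorphisms of $\A_h$ are triangular.

\begin{lemma}\label{L:tri}
The triangular embeddings $\A_g\to\A_h$ are exactly the maps
\begin{equation}\label{eq:tri}
x\mapsto P,\qquad \tilde y\mapsto\frac{g(P)}{hP'}\,\hat y+r,
\end{equation}
where $r\in\FF[x]$, and $P\in\FF[x]$ is a nonconstant polynomial such that $hP'$ divides $g(P)$. For such $P$, the set $\Lambda_g$ contains $P(\Lambda_h)$ and all critical values of $P$.
\end{lemma}

\begin{proof}
Let $P\in\FF[x]$ be nonconstant. If $Q$ has order $n\geq1$, then $[Q,P]$ has order exactly $n-1$, and if $Q\in\FF[x]$, then $[Q,P]=0$. So \eqref{eq:pair} forces $Q=q\hat y+r$ with $q,r\in\FF[x]$, and it then reads $qhP'=g(P)$. The resulting maps are injective by Lemma \ref{L:inj}. The last statement holds because $g(P)$ vanishes at the roots of $h$ and of $P'$.
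\end{proof}

\section{Arithmetic Polynomials}

A finite set $\Lambda\subseteq\Fb$ is \emph{arithmetic} if $\alpha\Lambda+\beta\subseteq\Qb$ for some $\alpha\in\Fb^{\,*}$ and $\beta\in\Fb$. A nonzero polynomial is arithmetic if its set of roots is. Sets with at most two elements are arithmetic, and so are subsets of arithmetic sets. The lemmas of this section are versions of known results, stated in the form we need.

The first is a case of the rigidity of covers with three branch points. Its proof uses the partial fraction identity behind Belyi's second proof of his theorem \cite{Bel2}.

\begin{lemma}\label{L:logder}
Let $R\in\Fb(x)$ be nonconstant, and assume that $f=R/R'$ is a polynomial. Then $f$ is arithmetic.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_N$ be the zeros and poles of $R$ in $\Fb$, and let $k_i\neq0$ be the order of $R$ at $b_i$. Then
\[
\frac1f=\sum_{i=1}^N\frac{k_i}{x-b_i}=\sum_{j\geq0}\Big(\sum_{i=1}^Nk_ib_i^j\Big)x^{-j-1}.
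\]
The first equality shows that the roots of $f$ are the $b_i$ and that they are simple, so $\degg f=N$. We may assume $N\geq3$ and, after an affine substitution, that $b_1=0$ and $b_2=1$. The expansion of $1/f$ begins with $x^{-N}$, so $\sum_ik_ib_i^j=0$ for $0\leq j\leq N-2$. Applying any derivation $\partial$ of the field $\Fb$ gives
\[
\sum_{i=3}^Nk_ib_i^{j-1}\partial(b_i)=0\qquad(1\leq j\leq N-2).
\]
This is a nonsingular Vandermonde system for the elements $k_i\partial(b_i)$, so $\partial(b_i)=0$ for all $i$. In characteristic $0$, an element that is killed by every derivation is algebraic over $\QQ$.
\end{proof}

A \emph{Belyi polynomial} is a nonconstant polynomial whose critical values lie in $\{0,1\}$. If $C$ is a Belyi polynomial, then a root of $C'$ of multiplicity $i$ is a root of $C(1-C)$ of multiplicity $i+1$. Hence
\begin{equation}\label{eq:Rf}
R=\frac{C}{C-1}\qquad\text{and}\qquad f=\frac{C(1-C)}{C'}
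\end{equation}
satisfy $fR'=R$, and $f$ is a polynomial with the same roots as $C(1-C)$.

We use Belyi's theorem in the following form, which is what the construction in \cite{Bel1} produces (see also \cite[Thm.~2.3]{DKM}): \emph{for every finite set $S\subseteq\Qb$, there is a Belyi polynomial $B_0\in\QQ[x]$ with $B_0(S)\subseteq\{0,1\}$.}

\begin{lemma}\label{L:belyi}
The polynomial $h$ is arithmetic if and only if some Belyi polynomial $B\in\FF[x]$ vanishes on $\Lambda_h$.
\end{lemma}

\begin{proof}
If $B$ exists, apply Lemma \ref{L:logder} to \eqref{eq:Rf} with $C=B$.

Conversely, let $h$ be arithmetic. The mean of $\Lambda_h$ lies in $\FF$, so after a translation we may assume it is $0$. If $\Lambda_h=\{0\}$, take $B=x$. Otherwise, averaging the inclusion $\alpha\Lambda_h+\beta\subseteq\Qb$ shows that $\beta\in\Qb$, so $\alpha\Lambda_h\subseteq\Qb$. For some $j\geq1$, the $j$th elementary symmetric function $\varepsilon\in\FF$ of $\Lambda_h$ is nonzero, and $\alpha^j\varepsilon\in\Qb$. Therefore $x^j/\varepsilon$ maps $\Lambda_h$ onto a subset $S$ of $\Qb$, and it has no critical value other than $0$. Choose $B_0$ for the set $S\cup\{0\}$. Then $B_1=B_0(x^j/\varepsilon)\in\FF[x]$ is a Belyi polynomial with $B_1(\Lambda_h)\subseteq\{0,1\}$, and $B=4B_1(1-B_1)$ is as required.
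\end{proof}

The last lemma says that postcritically finite polynomials are defined over $\Qb$. This is a well-known consequence of Thurston's rigidity theorem \cite{DH}. We give a direct argument with absolute values, of the kind used in \cite{Ing}.

\begin{lemma}\label{L:pcf}
Let $P\in\Fb[x]$ have degree $d\geq2$. Suppose $\Lambda\subseteq\Fb$ is a finite set that contains $P(\Lambda)$ and the critical values of $P$. Then $\Lambda$ is arithmetic.
\end{lemma}

\begin{proof}
After conjugating by an affine map, we may assume that $P=\sum_{j=1}^da_jx^j$ with $a_d=1$. Write $P'=d\prod_{i=1}^{d-1}(x-c_i)$. Each $a_j$ is a homogeneous polynomial of degree $d-j$ in the $c_i$ with rational coefficients.

Suppose $c_1$ is transcendental over $\QQ$. Include $c_1$ in a transcendence basis of $\Fb$. The degree in $c_1$ defines a non-archimedean absolute value on the field generated by this basis, and we extend it to $\Fb$. It is trivial on $\QQ$, and $|c_1|>1$. Let $c$ be a critical point whose absolute value $\rho>1$ is maximal. Then $|a_j|\leq\rho^{d-j}$, so
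\begin{equation}\label{eq:escape}
|P(w)|=|w|^d>|w|\qquad\text{whenever }|w|>\rho.
\end{equation}
The polynomial $c^{-d}P(cx)$ has coefficients and critical points in the valuation ring. Let $\bar P$ be its reduction over the residue field, which has characteristic $0$. Then $\bar P$ is monic of degree $d$, and $\bar P(0)=\bar P'(1)=0$. If all $d-1$ critical points of $\bar P$, counted with multiplicity, were roots of $\bar P$, then $\bar P$ would have just one distinct root. This would give $\bar P=x^d$, contrary to $\bar P'(1)=0$. Hence $|P(c_i)|=\rho^d>\rho$ for some $i$. By \eqref{eq:escape}, the point $P(c_i)\in\Lambda$ has an infinite orbit under $P$, which is impossible.

Thus all $c_i$ are algebraic, and $P\in\Qb[x]$. Every element of $\Lambda$ is a root of the difference of two distinct iterates of $P$, so $\Lambda\subseteq\Qb$.
\end{proof}

\section{Leading Coefficients}

In this section we show that a non-triangular embedding produces a rational function to which Lemma \ref{L:logder} applies. We work in the skew field $\Psi=\Fb(x)((y^{-1}))$ of formal pseudo-differential operators, in which $y^nr=\sum_{j\geq0}\binom nj r^{(j)}y^{n-j}$ for $n\in\mathbb Z$ and $r\in\Fb(x)$. Order and leading coefficient are defined as in $\A_1$. For $E=ey^n+\cdots$ and $P=sy^m+\cdots$ in $\Psi$, we have
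\begin{equation}\label{eq:symbol}
[E,P]=(nes'-me's)\,y^{m+n-1}+\text{lower terms}.
\end{equation}
The next lemma is due to Schur \cite{Sch}.

\begin{lemma}\label{L:schur}
Let $P=sy^m+\cdots\in\Psi$ have order $m\geq1$. If $n\geq1$ and $e\in\Fb(x)$ satisfies $e^m=s^n$, then some element $W=ey^n+\cdots$ of $\Psi$ commutes with $P$.
\end{lemma}

\begin{proof}
Let $W=\sum_{j\geq0}w_jy^{n-j}$ with $w_0=e$. For $j\geq1$, the coefficient of $y^{mn-j}$ in $W^m$ is $me^{m-1}w_j$ plus an expression in $w_0,\dots,w_{j-1}$ and their derivatives. So there is a unique such $W$ with $W^m=P^n$. Since $PWP^{-1}$ has the same leading term and the same $m$th power, it equals $W$.
\end{proof}

The first half of the following proof lowers the order of a solution of $[E,P]=P$. This device is familiar from work on Dixmier's problem (compare \cite{Jos,GGV}). The second half draws the arithmetic consequence.

\begin{prop}\label{P:lead}
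Let $P\in\A_1$ have order $m\geq1$ and leading coefficient $s$. Suppose there is $Q\in\A_1$ such that $[Q,P]$ is nonzero and commutes with $P$. Then $s$ is arithmetic.
\end{prop}

\begin{proof}
The element $E=Q\,[Q,P]^{-1}P$ of $\Psi$ satisfies $[E,P]=P$. By \eqref{eq:symbol}, every solution of this equation has order at least $1$. Choose a solution $E=ey^n+\cdots$ of minimal order $n$.

Suppose $n>1$. Then \eqref{eq:symbol} gives $nes'=me's$, so $e^m/s^n$ is a nonzero constant. Thus $e=\gamma e_0$ with $\gamma\in\Fb^{\,*}$ and $e_0^m=s^n$. Lemma \ref{L:schur} provides $W=e_0y^n+\cdots$ commuting with $P$, and $E-\gamma W$ is a solution of smaller order. This contradiction shows that $n=1$. Writing $f$ for the leading coefficient of $E$, we obtain $fs'-mf's=s$. In other words,
\[
R=\frac{s}{f^m}\qquad\text{satisfies}\qquad\frac{R'}{R}=\frac1f.
\]

Every zero of $R$ in $\Fb$ is a pole of $R'/R$, and hence a zero of $f$. Since $s$ is a polynomial, a pole of $f$ would be a zero of $R$. So would a root of $s$ at which $f$ does not vanish. Neither can occur, and therefore $f$ is a polynomial with $\Lambda_s\subseteq\Lambda_f$. Lemma \ref{L:logder} completes the proof.
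\end{proof}

\begin{cor}\label{C:ad}
Assume $h$ is not arithmetic. Then $\ker\ad_P^2=\ker\ad_P$ in $\A_h$ for every $P\in\A_h\setminus\FF[x]$.
\end{cor}

\begin{proof}
By Theorem \ref{T:BLO}\,(1), the leading coefficient of $P$ is divisible by $h$, so it is not arithmetic. Now apply Proposition \ref{P:lead}.
\end{proof}

\section{Embeddings from Belyi Polynomials}

We now reverse the argument of Proposition \ref{P:lead}, passing from a rational function $R$ to an operator. The function $R$ in \eqref{eq:Rf} is an eigenvector for $\ad_{\Theta}$, where $\Theta=fy$, but it has poles. Multiplying it by a suitable polynomial in $\Theta$ removes them.

\begin{prop}\label{P:construct}
Assume $h$ is arithmetic. There exist $U\in\A_h\setminus\FF[x]$ and $\Theta\in\A_1$ such that
\[
[\Theta,U]=U\qquad\text{and}\qquad U\Theta\in\A_h.
\]
If $h$ is squarefree, then $\Theta$ can be taken in $\A_h$.
\end{prop}

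\begin{proof}
Choose $B$ as in Lemma \ref{L:belyi}. Let $\ell$ be the largest multiplicity of a root of $B-1$, and let $n$ be the largest multiplicity of a root of $h$. Set
\[
\Sigma=\{\,j/i\mid 0\leq j<i\leq\ell\,\}\subseteq\QQ,\qquad m=|\Sigma|,\qquad w(t)=\prod_{\sigma\in\Sigma}(t+\sigma).
\]
Fix an integer $k\geq1$ with $k\geq(n-1)(m+1)$, and let $C=B^k$. Then $C$ is a Belyi polynomial. The roots of $B-\zeta$ are simple for $\zeta\neq0,1$, so all roots of $C-1$ have multiplicity at most $\ell$. Define $R$ and $f$ by \eqref{eq:Rf}, and put
\[
\Theta=fy\in\A_1,\qquad U=R\,w(\Theta)\in\FF(x)[y].
\]
The operator $U$ has order $m\geq1$. Since $[\Theta,R]=fR'=R$, we have $[\Theta,U]=U$.

We first show that $U\in\A_1$. Let $b\in\Fb$ be a root of $C-1$ of multiplicity $i\leq\ell$. Then $1/f=R'/R$ has residue $-i$ at $b$, so $f(b)=0$ and $f'(b)=-1/i$. It follows that
\[
\big(\Theta+\tfrac ji\big)\big((x-b)^j\,\Fb[x]\big)\subseteq(x-b)^{j+1}\,\Fb[x]\qquad(j\geq0).
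\]
The factors of $w(\Theta)$ commute and preserve $\Fb[x]$, and they include $\Theta+j/i$ for $0\leq j<i$. Hence $w(\Theta)$ maps $\Fb[x]$ into $(x-b)^i\,\Fb[x]$. As this holds for every $b$, the operator $w(\Theta)$ maps $\FF[x]$ into $(C-1)\FF[x]$, and so $U$ preserves $\FF[x]$. Applying $U$ to $1,x,x^2,\dots$ in turn shows that its coefficients are polynomials.

Next, let $a$ be a root of $h$. Then $f(a)=0$, and $R$ vanishes at $a$ to order at least $k$. By Theorem \ref{T:BLO}\,(1) with $f$ in place of $h$, both $w(\Theta)$ and $w(\Theta)\Theta$ lie in $\bigoplus_{i=0}^{m+1}\FF[x]f^iy^i$. So for $i\leq m+1$, the coefficients of $y^i$ in $U$ and in $U\Theta$ vanish at $a$ to order at least $k+i\geq ni$. These coefficients are therefore divisible by $h^i$, which proves that $U,U\Theta\in\A_h$. Finally, if $h$ is squarefree, then $h$ divides $f$, and $\Theta\in\A_h$.
\end{proof}

Call a root $\lambda$ of $g$ \emph{admissible for $h$} if $h$ is squarefree or $\lambda$ is a multiple root of $g$.

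\begin{cor}\label{C:exotic}
Assume $h$ is arithmetic and $g$ has a root $\lambda\in\FF$ that is admissible for $h$. Then there is a non-triangular embedding $\A_g\to\A_h$.
\end{cor}

\begin{proof}
Write $g=(x-\lambda)g_1$, take $U$ and $\Theta$ from Proposition \ref{P:construct}, and set
\[
P=\lambda+U,\qquad Q=g_1(P)\,\Theta.
\]
Then $[Q,P]=g_1(P)U=g(P)$. If $h$ is squarefree, then $Q\in\A_h$ because $\Theta\in\A_h$. Otherwise $g_1=(x-\lambda)g_2$ for some $g_2\in\FF[x]$, and $Q=g_2(P)\,U\Theta\in\A_h$. The homomorphism defined by $P$ and $Q$ is injective by Lemma \ref{L:inj}.
\end{proof}

\begin{exam}
For $h=x^2-1$ we may take $B=1-x^2$ and $k=1$. Then $\Sigma=\{0,\frac12\}$, $R=h/x^2$, and
\[
\Theta=\tfrac12x\hat y,\qquad U=\tfrac14h\,(\hat y^2+x\hat y).
\]
The assignment $x\mapsto1+U$, $\hat y\mapsto(2+U)\Theta$ defines an injective endomorphism of $\A_h$ that sends $x$ to an operator of order $2$.
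\end{exam}

\section{Endomorphisms of $\A_h$}

We can now prove the main results. The first extends Theorem \ref{T:BLO}\,(3) from automorphisms to arbitrary homomorphisms.

\begin{thm}\label{T:rigid}
Let $\FF$ be any field of characteristic $0$, and assume $h$ is not arithmetic.
\begin{enumerate}
\item[{\rm(i)}] For every nonzero $g$, the homomorphisms $\A_g\to\A_h$ are the triangular embeddings \eqref{eq:tri} and the maps $x\mapsto\lambda$, $\tilde y\mapsto Q$, where $\lambda\in\FF$ is a root of $g$ and $Q\in\A_h$ is arbitrary.
\item[{\rm(ii)}] Every endomorphism $\phi$ of $\A_h$ with $\phi(x)\notin\FF$ is an automorphism. In particular, $\A_h$ has the Dixmier property. If $h$ has no root in $\FF$, then every endomorphism of $\A_h$ is an automorphism.
\item[{\rm(iii)}] If $\A_g$ embeds in $\A_h$, then $g$ is not arithmetic.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $P,Q\in\A_h$ satisfy \eqref{eq:pair}, with $P\notin\FF$. Then $[Q,P]=g(P)$ is nonzero and commutes with $P$, so $P\in\FF[x]$ by Corollary \ref{C:ad}. Lemma \ref{L:tri} now applies. The case $P\in\FF$ gives the remaining maps.

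(ii) By (i), $\phi$ has the form \eqref{eq:tri} with $g=h$. The set $\Lambda_h$ contains $P(\Lambda_h)$ and the critical values of $P$, so Lemma \ref{L:pcf} forces $\degg P=1$, say $P=\alpha x+\beta$. Since $h$ divides $h(P)$ and the two have equal degree, $h(P)=\alpha^{\degg h}h$. Thus $\phi(\hat y)=\alpha^{\degg h-1}\hat y+r$, and $\phi$ is surjective as well as injective. The last assertion holds because a scalar $\phi(x)$ must be a root of $h$.

(iii) By (i), there is a nonconstant polynomial $P$ such that $hP'$ divides $g(P)$. In particular, $g$ is nonconstant. If $g$ were arithmetic, some Belyi polynomial $B\in\FF[x]$ would vanish on $\Lambda_g$. Then $B\circ P$ would be a Belyi polynomial vanishing on $\Lambda_h$, contrary to Lemma \ref{L:belyi}.
\end{proof}

The second shows that the hypothesis on $h$ cannot be weakened.

\begin{thm}\label{T:main}
Let $\FF$ be any field of characteristic $0$, and let $h\in\FF[x]$ be nonconstant. The following are equivalent:
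\begin{enumerate}
\item[{\rm(1)}] $h$ is arithmetic.
\item[{\rm(2)}] The Jordan plane $\A_{x^2}$ embeds in $\A_h$.
\item[{\rm(3)}] Some $\A_g$ with $g\neq0$ has a non-triangular embedding in $\A_h$.
\item[{\rm(4)}] $\ker\ad_P^2\neq\ker\ad_P$ for some $P\in\A_h\setminus\FF[x]$.
\item[{\rm(5)}] The $\Fb$-algebra $\Fb\otimes_\FF\A_h$ does not have the Dixmier property.
\end{enumerate}
If $\FF$ contains a root of $h$ that is admissible for $h$, for instance one of maximal multiplicity, then they are also equivalent to:
\begin{enumerate}
\item[{\rm(6)}] $\A_h$ does not have the Dixmier property.
\end{enumerate}
\end{thm}

\begin{proof}
Corollary \ref{C:exotic} with $g=x^2$ shows that (1) implies (2) and (3). Theorem \ref{T:rigid}\,(iii) shows that (2) implies (1). Equation \eqref{eq:pair} shows that (3) implies (4), and (4) implies (1) by Corollary \ref{C:ad}.

By Theorem \ref{T:rigid}\,(ii), condition (6) always implies (1). If (1) holds and $\FF$ contains an admissible root, then Corollary \ref{C:exotic} with $g=h$ gives an injective endomorphism that is not triangular. It is not an automorphism, by Theorem \ref{T:BLO}\,(3), so (6) holds. Applying this equivalence over $\Fb$, where an admissible root always exists, shows that (1) is equivalent to (5).
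\end{proof}

\begin{exam}
(a) Over $\FF=\Qb$, no algebra $\A_h$ with $\degg h\geq1$ has the Dixmier property. Over $\mathbb C$, the algebra $\A_h$ has it if and only if $h$ has three distinct roots $a,b,c$ with $(c-a)/(b-a)$ transcendental.

(b) Let $\FF=\QQ(t)$ and $h=x^3+x+t$. The roots of $h$ have sum $0$, so if $h$ were arithmetic, they would lie in $c\,\Qb$ for some $c\in\Fb^{\,*}$. The coefficient of $x$ would then force $c\in\Qb$, and hence $t\in\Qb$. So $h$ is not arithmetic. As $h$ is irreducible over $\FF$, every endomorphism of $\A_h$ is an automorphism.
\end{exam}

\begin{remark}\label{R:open}
Two matters remain open for arithmetic $h$. First, if $\FF$ contains no admissible root, we have shown that the Dixmier property fails after adjoining one root of $h$, but we do not decide whether it fails over $\FF$ itself. The triangular case alone asks whether some polynomial over $\FF$ of degree at least $2$ has a prescribed kind of postcritical set. Second, Corollary \ref{C:exotic} shows that the list in Theorem \ref{T:rigid}\,(i) is incomplete for arithmetic $h$, and we do not give a complete list in that case.
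\end{remark}

\section{The Embedding Problem}

In this section $\FF$ may have any characteristic. Every $\A_g$ embeds in the Weyl algebra \cite[Cor.~3.2]{BLO}, so we continue to assume that $\degg h\geq1$. We begin with an obstruction.

\begin{lemma}\label{L:necessary}
Let $\FF$ be algebraically closed. If $\A_g$ embeds in $\A_h$, then $g$ has a root that is admissible for $h$.
\end{lemma}

\begin{proof}
Let $P,Q$ be the images of $x,\tilde y$. Choose a root $a$ of $h$ of maximal multiplicity, and set $\pi=x-a$. By Theorem \ref{T:BLO}, $\pi\A_h$ is a two-sided ideal and $\A_h/\pi\A_h\cong\FF[\hat y]$. Since $g(P)=[Q,P]\in\pi\A_h$, the image of $P$ in this quotient is a scalar $\lambda$ with $g(\lambda)=0$. This finishes the proof if $h$ is squarefree.

Assume $\pi^2$ divides $h$. As $P\neq\lambda$, we can write $P-\lambda=\pi^kW$ with $k\geq1$ and $W\in\A_h\setminus\pi\A_h$. All commutators lie in $\pi^2\A_h$, and $\pi\A_h=\A_h\pi$, so
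\[
g(P)=[Q,\pi^kW]=\sum_{i=0}^{k-1}\pi^i\,[Q,\pi]\,\pi^{k-1-i}W+\pi^k[Q,W]\in\pi^{k+1}\A_h.
\]
Writing $g=(x-\lambda)g_1$ and cancelling $\pi^k$, we find that $Wg_1(P)\in\pi\A_h$. Since $\A_h/\pi\A_h$ is a domain, $g_1(\lambda)=0$. Thus $\lambda$ is a multiple root of $g$.
\end{proof}

In prime characteristic, additive polynomials take the place of Belyi polynomials, as they do in the wild version of Belyi's theorem. The effect is that every $h$ behaves as if it were arithmetic.

\begin{thm}\label{T:embed}
Let $\FF$ be algebraically closed, and let $g,h\in\FF[x]$ with $g\neq0$ and $\degg h\geq1$.
\begin{enumerate}
\item[{\rm(i)}] Suppose that $\chara(\FF)=p>0$, or that $\chara(\FF)=0$ and $h$ is arithmetic. Then $\A_g$ embeds in $\A_h$ if and only if $g$ is nonconstant and has a multiple root whenever $h$ does.
\item[{\rm(ii)}] Suppose that $\chara(\FF)=0$ and $h$ is not arithmetic. Then $\A_g$ embeds in $\A_h$ if and only if $hP'$ divides $g(P)$ for some nonconstant $P\in\FF[x]$.
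\end{enumerate}
\end{thm}

\begin{proof}
Part (ii) follows from Theorem \ref{T:rigid}\,(i). The condition in (i) says that $g$ has an admissible root $\lambda$. It is necessary by Lemma \ref{L:necessary}, and it is sufficient in characteristic $0$ by Corollary \ref{C:exotic}.

Let $\chara(\FF)=p>0$. The additive group $\mathbb G$ generated by $\Lambda_h$ is finite. Set $L=\prod_{\nu\in\mathbb G}(x-\nu)$. Since $L$ is invariant under translation by $\mathbb G$, the polynomial $L'$ takes the same nonzero value at all points of $\mathbb G$. Its degree is less than $|\mathbb G|$, so $L'\in\FF^*$. Choose $k$ prime to $p$ and at least as large as the multiplicity of every root of $h$, and let $P=\lambda+L^k$. Then $hP'$ is a nonzero scalar multiple of $hL^{k-1}$. This divides $L^k$ if $h$ is squarefree, and it divides $L^{2k}$ in any case. As $\lambda$ is admissible, $q=g(P)/(hP')$ is a nonzero polynomial. The map $x\mapsto P$, $\tilde y\mapsto q\hat y$ is a homomorphism. It is injective because it sends $r\tilde y^i$ to $r(P)q^i\hat y^i$ plus terms of lower order.
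\end{proof}

Say that two algebras are \emph{bi-embeddable} if each embeds in the other.

\begin{cor}
Let $\FF$ be algebraically closed. In the situation of Theorem {\rm\ref{T:embed}\,(i)}, the algebra $\A_h$ is bi-embeddable with exactly one of $\A_x$ and $\A_{x^2}$, namely with $\A_x$ when $h$ is squarefree and with $\A_{x^2}$ otherwise. In the situation of Theorem {\rm\ref{T:embed}\,(ii)}, every algebra that is bi-embeddable with $\A_h$ is isomorphic to $\A_h$.
\end{cor}

\begin{proof}
The first statement follows from Theorem \ref{T:embed}\,(i), which also applies to the targets $\A_x$ and $\A_{x^2}$. For the second, a composite of embeddings $\A_h\to\mathsf B\to\A_h$ is an automorphism by Theorem \ref{T:rigid}\,(ii). Hence $\mathsf B\to\A_h$ is surjective.
\end{proof}

\begin{cor}
Let $\FF$ be any field of characteristic $0$. Then $\A_h$ contains a non-abelian Lie subalgebra of dimension two if and only if $h$ is squarefree and arithmetic.
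\end{cor}

\begin{proof}
By Lemma \ref{L:inj}, such a subalgebra exists if and only if $\A_x$ embeds in $\A_h$. If $h$ is squarefree and arithmetic, Corollary \ref{C:exotic} provides an embedding. Conversely, if an embedding exists, then $h$ is arithmetic by Theorem \ref{T:rigid}\,(iii), and it is squarefree by Lemma \ref{L:necessary} applied over $\Fb$.
\end{proof}

\begin{thebibliography}{HNT+}
\small

\bibitem[AD]{AD} J.~Alev and F.~Dumas, \emph{Invariants du corps de Weyl sous l'action de groupes finis}, Comm. Algebra \textbf{25} (1997), 1655--1672.

\bibitem[BDM]{BDM} R.~Baltazar, L.~Duarte Silva, and G.~Martini, \emph{On the isotropy of differential Ore extensions}, arXiv:2604.17161.

\bibitem[BLM]{BLM} R.~Baltazar, S.~A.~Lopes, and O.~Morales, \emph{A characterization of local nilpotence for derivations of Ore extensions}, arXiv:2609.19470.

\bibitem[Ba1]{Bav1} V.~V.~Bavula, \emph{Isomorphism problems and groups of automorphisms for Ore extensions $K[x][y;\delta]$ (zero characteristic)}, arXiv:2107.09401.

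\bibitem[Ba2]{Bav2} V.~V.~Bavula, \emph{Isomorphism problems and groups of automorphisms for Ore extensions $K[x][y;f\frac{d}{dx}]$ (prime characteristic)}, arXiv:2107.09977.

\bibitem[Be1]{Bel1} G.~V.~Belyi, \emph{Galois extensions of a maximal cyclotomic field}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979), 267--276.

\bibitem[Be2]{Bel2} G.~V.~Belyi, \emph{A new proof of the three point theorem}, Sb. Math. \textbf{193} (2002), 329--332.

\bibitem[BLO]{BLO} G.~Benkart, S.~A.~Lopes, and M.~Ondrus, \emph{A parametric family of subalgebras of the Weyl algebra I. Structure and automorphisms}, Trans. Amer. Math. Soc. \textbf{367} (2015), 1993--2021. Numbering follows arXiv:1210.4631.

\bibitem[BI]{BI} L.~Buzaglo and C.~Ingalls, \emph{Lie subalgebras of vector fields on curves}, arXiv:2606.21748.

\bibitem[DKM]{DKM} L.~G.~DeMarco, S.~C.~Koch, and C.~T.~McMullen, \emph{On the postcritical set of a rational map}, Math. Ann. \textbf{377} (2020); arXiv:1709.06866.

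\bibitem[Di]{Dix} J.~Dixmier, \emph{Sur les alg\`ebres de Weyl}, Bull. Soc. Math. France \textbf{96} (1968), 209--242.

\bibitem[DH]{DH} A.~Douady and J.~H.~Hubbard, \emph{A proof of Thurston's topological characterization of rational functions}, Acta Math. \textbf{171} (1993), 263--297.

\bibitem[DP]{DP} A.~Dubouloz and K.~Palka, \emph{The Jacobian conjecture fails for pseudo-planes}, Adv. Math. \textbf{339} (2018); arXiv:1701.01425.

\bibitem[GGV]{GGV} J.~A.~Guccione, J.~J.~Guccione, and C.~Valqui, \emph{The Dixmier conjecture and the shape of possible counterexamples}, J. Algebra \textbf{399} (2014); arXiv:1111.6100.

\bibitem[HNT+]{HNT} H.~Huang, Z.~Nazemian, X.~Tang, X.~Wang, Y.~Wang, and J.~J.~Zhang, \emph{Relative Dixmier property for Poisson algebras}, arXiv:2601.18249.

\bibitem[In]{Ing} P.~Ingram, \emph{A finiteness result for post-critically finite polynomials}, Int. Math. Res. Not. (2012), 524--543.

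\bibitem[Jo]{Jos} A.~Joseph, \emph{The Weyl algebra -- semisimple and nilpotent elements}, Amer. J. Math. \textbf{97} (1975), 597--615.

\bibitem[KF]{KF} A.~Kanel-Belov and T.~Fedorov, \emph{The generalized Dixmier conjecture and the two-dimensional Jacobian conjecture}, arXiv:2610.33919.

\bibitem[KL]{KL} A.~P.~Kitchin and S.~Launois, \emph{Endomorphisms of quantum generalized Weyl algebras}, arXiv:1311.3907.

\bibitem[Na]{Naz} Z.~Nazemian, \emph{The Dixmier property for tensor products of Poisson surface algebras}, arXiv:2612.07049.

\bibitem[Sc]{Sch} I.~Schur, \emph{\"Uber vertauschbare lineare Differentialausdr\"ucke}, Sitzungsber. Berliner Math. Ges. \textbf{4} (1905), 2--8.

\bibitem[Zh]{Zh} A.~Zheglov, \emph{The Conjecture of Dixmier for the first Weyl algebra is true}, arXiv:2410.06959.

\end{thebibliography}

\end{document}
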